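\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ox}{\otimes}
\newcommand{\NS}{\epsilon^{\mathrm{NS}}}
\newcommand{\EA}{\epsilon^{\mathrm{EA}}}
\newcommand{\Mn}{\lfloor e^{nr}\rfloor}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Exponents for Quantum Channel Simulation in Diamond Distance}
\author{Claude}
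\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For classical channels, the error and strong converse exponents of simulation in total variation distance are known at all rates and do not depend on the type of assistance [Oufkir {\it et al.}, arXiv:2410.07051]. We study how far this extends to quantum channels in diamond distance. We find the exact non-signaling error exponent of every quantum channel, as a regularized formula in the $\alpha$-$z$ R\'enyi divergence with $z=\alpha-\frac12$. Entanglement assistance attains this exponent up to a critical rate, and always attains at least half of the non-signaling success probability. For classical-quantum channels we obtain single-letter formulas for both exponents, with no critical rate. For general channels the critical rate cannot be removed: we construct a channel that non-signaling codes simulate perfectly at capacity, but whose entanglement-assisted error exponent at distance $\delta$ above capacity is $\Theta(\delta)$. This disproves a conjecture of Oufkir, Yao and Berta.
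\end{abstract}

\section{Introduction}

To simulate a channel is to reproduce its action on every input using a noiseless link and a shared resource. By the quantum reverse Shannon theorem~\cite{BDHSW,BCR}, the least classical rate at which a quantum channel $\cN$ can be simulated with shared entanglement is its entanglement-assisted capacity $C(\cN)$. For a classical channel $W$ and rate $r$, Oufkir, Cao, Cheng and Berta~\cite{OCCB} showed that the error exponent in total variation distance is $\sup_{\alpha\ge1}(\alpha-1)(r-I_\alpha(W))$ and that the strong converse exponent is $\sup_{\alpha\in[0,1]}(1-\alpha)(I_\alpha(W)-r)$, where $I_\alpha$ is the R\'enyi capacity. These formulas have no critical rate, and they hold with shared randomness, entanglement (EA) or non-signaling (NS) assistance alike. Oufkir, Yao and Berta~\cite{OYB} asked for the quantum exponents in diamond distance, and conjectured that no critical rate occurs for any quantum channel.

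Let $\EA(M,\cN)$ and $\NS(M,\cN)$ be the least distortions in diamond distance with $M$ classical messages. For every quantum channel and every rate $r>0$ other than the max-information $I_{\max}(\cN)$, we prove (Theorem~\ref{thm:NSEE})
\begin{equation}\label{eq:E}
\lim_{n\to\infty}-\frac1n\log\NS(\Mn,\cN^{\ox n})=E(r):=\sup_{\alpha>1}\,(\alpha-1)\big(r-\wh I^\infty_\alpha(\cN)\big).
\end{equation}
Here $\wh I_\alpha^\infty$ is the regularized channel information of the divergence
\begin{equation}\label{eq:D}
\wh D_\alpha(\omega\|\tau):=\frac1{\alpha-1}\log\Tr\Big(\tau^{\frac{1-\alpha}{2z}}\omega^{\frac\alpha z}\tau^{\frac{1-\alpha}{2z}}\Big)^z,\qquad z=\alpha-\tfrac12 .
\end{equation}
The same exponent holds with entanglement assistance up to a critical rate (Theorem~\ref{thm:EAEE}). The EA and NS strong converse exponents agree for every quantum channel, because $1-\EA\ge\frac12(1-\NS)$ (Theorem~\ref{thm:EASC}). For a classical-quantum (CQ) channel $W:x\mapsto W_x$, both kinds of assistance give
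\begin{align}
\lim_{n\to\infty}-\frac1n\log\epsilon(\Mn,W^{\ox n})&=\sup_{\alpha>1}\,(\alpha-1)\Big(r-\inf_\sigma\max_x\wh D_\alpha(W_x\|\sigma)\Big)\qquad(r\ne I_{\max}(W)),\label{eq:cqEE}\\
\lim_{n\to\infty}-\frac1n\log\big(1-\epsilon(\Mn,W^{\ox n})\big)&=\sup_{\alpha\in[0,1)}(1-\alpha)\Big(\inf_\sigma\max_x\overline D_\alpha(W_x\|\sigma)-r\Big),\label{eq:cqSC}
\end{align}
where $\overline D_\alpha(\omega\|\tau)=\frac1{\alpha-1}\log\Tr\omega^\alpha\tau^{1-\alpha}$ is the Petz divergence. For commuting $W_x$ these are the formulas of~\cite{OCCB}.

One would like~\eqref{eq:E} to hold with entanglement assistance for all channels at all rates. This is false. We give a channel $\cV$ with $\NS=0$ at every rate $r\ge C(\cV)$, whose EA error exponent at rate $C(\cV)+\delta$ lies between $\delta$ and $55\delta$ for all $0<\delta<\frac1{25}$ (Theorem~\ref{thm:sep}). The upper bound also applies to the purified distance, in which the conjecture of~\cite{OYB} was posed.

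Following~\cite{OCCB}, we first analyze non-signaling codes and then round them. Achievability in~\eqref{eq:E} rests on complex interpolation, and the converse on a large deviation estimate for singular values. The rounding is a sequential rejection sampling in which a rejected round leaves the quantum input almost intact. The separation comes from a quasi-probability representation of a maximally entangled state.

Section~\ref{sec:setup} sets up the problem. Sections~\ref{sec:EE} and~\ref{sec:SC} treat the two non-signaling exponents. Section~\ref{sec:EA} contains the rounding and the separation, and Section~\ref{sec:concl} lists what remains open.

\subsection{Related Works}

The closest results concern the purified distance. Li and Yao~\cite{LY} showed that the EA error exponent of a quantum channel is $\frac12\sup_{\alpha>1}(\alpha-1)(r-\wt I_\alpha(\cN))$ up to a critical rate, where $\wt I_\alpha$ is the sandwiched channel information. Ref.~\cite{OYB} extended this to all rates for CQ channels and found their strong converse exponent. Classical simulation under R\'enyi divergences is treated in~\cite{LLY}. The Fuchs--van de Graaf inequalities transfer purified-distance exponents to the diamond distance only up to a factor of two. In trace distance, Cheng, Gao, Li and Qiu~\cite{CGLQ} recently found the exact exponents of four covering problems, including convex splitting. Their formulas involve sandwiched and Petz quantities, and they do not treat the optimal simulation code.

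Oufkir, Fawzi and Berta~\cite{OFB} rounded NS codes of size $M$ to EA codes of size $N$ with success ratio $1-(1-1/M)^N$ for CQ channels. For quantum channels they obtained weaker bounds by convex splitting~\cite{ADJ}, and left open whether the CQ bounds extend. We obtain the ratio $N/(N+M-1)$, an expression familiar from port-based teleportation~\cite{IH,SSMH}, and Theorem~\ref{thm:sep} shows that the CQ ratio fails in general. A damped form of rejection sampling appears in remote state preparation~\cite{KL}.

Several ideas are adapted from elsewhere. The divergence~\eqref{eq:D} belongs to the family of~\cite{AD}. Lemma~\ref{lem:smooth} is a trace-norm counterpart of the smoothing lemma of~\cite{DR}. The use of fixed-point conditions, universal states and tilting follows~\cite{HT}. Our separation is inspired by the lower bound for oblivious remote state preparation~\cite{LS} and by the low-degree expansions of the pattern matrix method~\cite{Sh}.

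\subsection{Notations}
\begin{itemize}
\item Logarithms are natural and all systems are finite dimensional. Identity factors are often omitted, and $\pi$ is the maximally mixed state of the system at hand.
\item $\|\cdot\|_p$ is the Schatten norm, $\|\cdot\|=\|\cdot\|_\infty$, and $F(\omega,\tau)=\|\omega^{1/2}\tau^{1/2}\|_1^2$. Powers of positive operators are taken on the support.
\item A channel $\cN$ from $A$ to $B$ has Choi operator $J=\sum_{i,j}\ket i\bra j_R\ox\cN(\ket i\bra j)$. For a state $\rho$ on $R$, the output $\omega_\rho:=\rho^{1/2}J\rho^{1/2}$ has $R$-marginal $\rho$. We write $\wt J$ and $\wt\omega_\rho$ for a channel $\wt\cN$, so that $\|\cN-\wt\cN\|_\diamond=\max_\rho\|\omega_\rho-\wt\omega_\rho\|_1$.
\item ``Minimax'' refers to Sion's theorem.
\end{itemize}

\section{Channel Simulation and the Distortion in Diamond Distance}\label{sec:setup}

An EA code of size $M$ consists of a shared state of any dimension, a measurement with $M$ outcomes on the sender's input and share, and a decoding channel on the receiver's share for each outcome. The infimum of $\frac12\|\cN-\wt\cN\|_\diamond$ over the channels $\wt\cN$ so realized is $\EA(M,\cN)$. For non-signaling codes~\cite{FWTB,OFB},
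\begin{equation}\label{eq:NS}
\NS(M,\cN)=\min\Big\{\tfrac12\|\cN-\wt\cN\|_\diamond:\ \wt\cN\text{ a channel},\ \wt J\le M\one\ox\sigma\text{ for a state }\sigma\Big\}\le\EA(M,\cN).
\end{equation}
For a CQ channel this is the minimum of $\max_x\frac12\|W_x-\wt W_x\|_1$ over states $\wt W_x\le M\sigma$.

For $\alpha>1$ we always put $p=2\alpha-1$ and $\theta=1-1/p$. Define
\[
\wh Q_\alpha(\omega\|\tau):=\big\|\tau^{-\theta/2}\omega^{1-\theta/2}\big\|_p^p,\qquad
\wt Q_\alpha(\omega\|\tau):=\big\|\tau^{\frac{1-\alpha}{2\alpha}}\omega\tau^{\frac{1-\alpha}{2\alpha}}\big\|_\alpha^\alpha,
\]
with the value $+\infty$ unless $\supp\omega\subseteq\supp\tau$. Then $\wh D_\alpha=\frac1{\alpha-1}\log\wh Q_\alpha$, and $\wt D_\alpha=\frac1{\alpha-1}\log\wt Q_\alpha$ is the sandwiched divergence. Put
\[
\wh Q_\alpha(\cN,\rho):=\inf_\sigma\wh Q_\alpha(\omega_\rho\|\rho\ox\sigma),\quad
\wh I_\alpha(\cN):=\sup_\rho\frac{\log\wh Q_\alpha(\cN,\rho)}{\alpha-1},\quad
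\wh I^\infty_\alpha(\cN):=\sup_n\frac1n\wh I_\alpha(\cN^{\ox n}),
\]
and define $\wt I_\alpha(\cN)$ in the same way from $\wt Q_\alpha$. We use the following known facts.
\begin{itemize}
\item[(F1)] \emph{Interpolation}~\cite{Beigi}. Let $f$ be a bounded continuous matrix function on $0\le\re z\le1$, holomorphic inside. If $1\le p_0,p_1\le\infty$, $\vartheta\in[0,1]$ and $\frac1{p_\vartheta}=\frac{1-\vartheta}{p_0}+\frac\vartheta{p_1}$, then
$\|f(\vartheta)\|_{p_\vartheta}\le\sup_t\|f(it)\|_{p_0}^{1-\vartheta}\sup_t\|f(1+it)\|_{p_1}^\vartheta$.
\item[(F2)] Both $\wh Q_\alpha$ and $\wt Q_\alpha$ are multiplicative, additive over direct sums, nonincreasing in $\tau$, nonincreasing under channels, and hence jointly convex~\cite{AD,Zhang}. They scale by $c^{1-\alpha}$ when $\tau$ is scaled by $c$. For states, $-\log F\le\wt D_\alpha\le\wh D_\alpha$, the last step by the Araki--Lieb--Thirring inequality.
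\item[(F3)] $\wt I_\alpha$ is additive and equals $\min_\sigma\max_\rho\wt D_\alpha(\omega_\rho\|\rho\ox\sigma)$. It is nondecreasing in $\alpha$, with limits $C(\cN)$ at $1$ and $I_{\max}(\cN)$ at $\infty$, and $s\mapsto s\wt I_{1+s}(\cN)$ is convex~\cite{GW,CMW,HT,LY}. As in~\cite{LY}, $R_{\mathrm{crit}}$ is the (right) derivative of this function at $s=1$.
\item[(F4)] There is a full-rank state $\eta_m=\int\rho^{\ox m}d\rho$ such that every permutation-invariant state on $R^m$ is at most $\kappa_m\eta_m$, where $\kappa_m=(m+1)^{|A|^2}$~\cite{CKR,HT}.
\end{itemize}

\begin{lemma}\label{lem:info}
Let $\alpha>1$.
\begin{enumerate}
\item[(i)] The infimum defining $\wh Q_\alpha(\cN,\rho)$ is attained and is continuous in $\alpha$. Moreover $\wh Q_\alpha(\cN\ox\cN',\rho\ox\rho')=\wh Q_\alpha(\cN,\rho)\wh Q_\alpha(\cN',\rho')$.
\item[(ii)] $\log\wh Q_\alpha(\cN^{\ox m},\eta_m)\ge m(\alpha-1)\wh I^\infty_\alpha(\cN)-\log\kappa_m$. In particular $\frac1m\wh I_\alpha(\cN^{\ox m})$ converges to $\wh I_\alpha^\infty(\cN)$ with error at most $\frac{\log\kappa_m}{m(\alpha-1)}$.
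\item[(iii)] $\wt I_\alpha(\cN)\le\wh I^\infty_\alpha(\cN)\le\wt I_{2\alpha-1}(\cN)$.
\item[(iv)] For a CQ channel, $\wh I^\infty_\alpha(W)=\inf_\sigma\max_x\wh D_\alpha(W_x\|\sigma)$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:info}.

\section{Error Exponent for Non-Signaling Channel Simulation}\label{sec:EE}

\subsection{Achievability for the Error Exponent}

\begin{proposition}\label{prop:ach}
For every channel $\cN$, integer $M\ge1$ and $\alpha>1$,
\[
\NS(M+1,\cN)\le10\exp\big(-(\alpha-1)(\log M-\wh I_\alpha(\cN))\big).
\]
\end{proposition}
The main step is a dimension-free smoothing bound.

\begin{lemma}\label{lem:smooth}
For a state $\omega$, an operator $\tau\ge0$ and $\alpha>1$, there is $0\le X\le\tau$ with $\|\omega-X\|_1\le5\wh Q_\alpha(\omega\|\tau)$.
\end{lemma}
\begin{proof}
We may assume $\tau>0$. Let $y=\|\tau^{-\theta/2}\omega^{1-\theta/2}\|_p$. For a contraction $T$, put $b=\|\omega^{1/2}T\tau^{1/2}\|_1$. H\"older's inequality, (F1) for $f(z)=\omega^{z/2}T\tau^{z/2}$, and Young's inequality give
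\[
|\Tr T\omega|\le y\,\|\omega^{\theta/2}T\tau^{\theta/2}\|_{1/\theta}\le yb^\theta\le y^p+b .
\]
By minimax,
\[
\min_{\|C\|\le1}\|\omega-\tau^{1/2}C\omega^{1/2}\|_1=\max_{\|T\|\le1}\big(\re\Tr T\omega-\|\omega^{1/2}T\tau^{1/2}\|_1\big)\le y^p .
\]
Take an optimal $C$, let $H=\tau^{1/2}C\omega^{1/2}$, and write $\omega-H=UZ$ with $U$ unitary and $Z\ge0$. Thus $\Tr Z\le y^p$. Set $S=\omega+Z$ and $X=HS^{-1}H^\dagger$. Since $\omega^{1/2}S^{-1}\omega^{1/2}\le\one$, we have $0\le X\le\tau$. Substituting $H=S-(\one+U)Z$ gives
\[
X-\omega=UZU^\dagger-(\one+U)(Z-ZS^{-1}Z)(\one+U)^\dagger .
\]
As $0\le ZS^{-1}Z\le Z$, the trace norm of this operator is at most $5\Tr Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ach}]
Let $\delta=5M^{1-\alpha}e^{(\alpha-1)\wh I_\alpha(\cN)}$. Let $\mathcal C$ be the compact convex set of operators with $0\le X\le M\one\ox\sigma$ for some state $\sigma$. The function
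\[
\|\rho^{1/2}(J-X)\rho^{1/2}\|_1=\max\{\Tr(J-X)Y:\ -\rho\ox\one\le Y\le\rho\ox\one\}
\]
is convex in $X$ and concave in $\rho$. For $\rho>0$, Lemma~\ref{lem:smooth} with $\tau=M\rho\ox\sigma$ shows that its minimum over $\mathcal C$ is at most $\delta$. By continuity the same holds for all $\rho$. Minimax now gives one $X\in\mathcal C$, with associated state $\sigma$, whose completely positive map is within $\delta$ of $\cN$ in diamond norm.

In particular $\|\Tr_BX-\one\|\le\delta$. The map with Choi operator $X'=X/(1+\delta)$ is within $2\delta$ of $\cN$, and $0\le\one-\Tr_BX'\le2\delta\one$. So $\wt J=X'+(\one-\Tr_BX')\ox\sigma$ defines a channel within $4\delta$ of $\cN$, and $\wt J\le(M+1)\one\ox\sigma$.
\end{proof}

\subsection{Converse for the Error Exponent}

\begin{proposition}\label{prop:conv}
For $0<r<I_{\max}(\cN)$, we have $\limsup_n-\frac1n\log\NS(\Mn,\cN^{\ox n})\le E(r)$.
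\end{proposition}
We first express the trace distance through a classical measure. Let $\omega=\sum_ia_iQ_i$ and $\tau=\sum_jb_jP_j>0$ be spectral decompositions, and let $v$ be the number of pairs $(i,j)$. Let $s_{ijl}$ be the nonzero singular values of $P_j\omega^{1/2}Q_i$. Let $\mu$ be the measure on $\mathbb R$ that puts mass $\sqrt{a_i}\,s_{ijl}$ at $\log(s_{ijl}^2/b_j)$ for each $(i,j,l)$.

\begin{lemma}\label{lem:mu}
If $0\le X\le M\tau$, then $\|\omega-X\|_1\ge\frac1{2v}\,\mu([\log4M,\infty))$. For every $\lambda>0$,
\[
v^{-2\lambda}\,\wh Q_{1+\lambda}(\omega\|\tau)\le\int e^{\lambda x}d\mu(x)\le v\,\wh Q_{1+\lambda}(\omega\|\tau).
\]
\end{lemma}
\begin{proof}
We have $(\omega-X)Q_i=(\sqrt{a_i}+X^{1/2})(\omega^{1/2}-X^{1/2})Q_i$ and $\|P_jX^{1/2}\|^2\le Mb_j$. Hence, for every $(i,j)$,
\[
\|\omega-X\|_1\ge\sqrt{a_i}\,\|P_j(\omega^{1/2}-X^{1/2})Q_i\|_1\ge\sqrt{a_i}\sum_l\big(s_{ijl}-\sqrt{Mb_j}\big)_+,
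\]
by Weyl's inequality. Averaging over $(i,j)$ proves the first claim. With $p=1+2\lambda$ and $Y=\tau^{-\theta/2}\omega^{1-\theta/2}$, the integral equals $\sum_{i,j}\|P_jYQ_i\|_p^p$. The second claim follows from $\|P_jYQ_i\|_p\le\|Y\|_p\le\sum_{i,j}\|P_jYQ_i\|_p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Fix a block length $m$. Let $\omega$ be the output of $\cN^{\ox m}$ for the input $\eta_m$, and put $\psi(\lambda)=\log\wh Q_{1+\lambda}(\cN^{\ox m},\eta_m)\ge0$. Consider the continuous function $\lambda mr-\psi(\lambda)+\log\lambda$ on $(0,\infty)$. It tends to $-\infty$ at $0$. It also tends to $-\infty$ at $\infty$, by Lemma~\ref{lem:info}(ii),(iii) and $r<I_{\max}(\cN)$. Let $\lambda_0$ be a maximizer, let $\sigma_*$ attain $\psi(\lambda_0)$, and put
\[
\varphi(\lambda)=\log\wh Q_{1+\lambda}(\omega\|\eta_m\ox\sigma_*).
\]
This function is smooth, and $\varphi\ge\psi$ with equality at $\lambda_0$. So $\lambda_0$ also maximizes $\lambda mr-\varphi(\lambda)+\log\lambda$, and
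\[
x_0:=\varphi'(\lambda_0)=mr+1/\lambda_0>mr .
\]

Take an optimal code for $\cN^{\ox n}$ with $M=\Mn$, and let $k=\lfloor n/m\rfloor$. Fix the inputs of the last $n-mk$ copies, discard their outputs, and use $\eta_m^{\ox k}$ on the others. By~\eqref{eq:NS} the simulated output satisfies $0\le X\le M\eta_m^{\ox k}\ox\sigma_k$ for a state $\sigma_k$, and $\|\omega^{\ox k}-X\|_1\le2\NS(M,\cN^{\ox n})$.

Obtain $\sigma_k'$ from $\frac13(\sigma_k+\sigma_*^{\ox k}+\pi)$ by rounding each eigenvalue up to a power of two, and set $\tau_k=\eta_m^{\ox k}\ox\sigma_k'$. Then $X\le3M\tau_k$. Since $\sigma'_k$ has $O(k)$ distinct eigenvalues, the number $v$ for the pair $(\omega^{\ox k},\tau_k)$ is polynomial in $k$. Also, $\sigma_k'$ is at least $\frac13\sigma_*^{\ox k}$ and at most twice a state. By (F2) and Lemma~\ref{lem:info}(i),
\[
2^{-\lambda}e^{k\psi(\lambda)}\le\wh Q_{1+\lambda}(\omega^{\ox k}\|\tau_k)\le3^\lambda e^{k\varphi(\lambda)} .
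\]
So the measure $\mu_k$ of Lemma~\ref{lem:mu} satisfies $\int e^{\lambda x}d\mu_k\le e^{k\varphi(\lambda)+o(k)}$ for each $\lambda>0$, with equality in the exponent at $\lambda_0$.

Let $0<\delta<x_0-mr$, and consider the probability measure proportional to $e^{\lambda_0x}d\mu_k$. By Markov's inequality, for $0<h<\lambda_0$ it gives the event $|x/k-x_0|>\delta$ probability at most
\[
\sum_\pm\exp\big(k[\varphi(\lambda_0\pm h)-\varphi(\lambda_0)\mp hx_0-h\delta]+o(k)\big).
\]
For small $h$ this tends to zero. Therefore
\[
\mu_k\big([k(x_0-\delta),\infty)\big)\ge\exp\big(k[\psi(\lambda_0)-\lambda_0(x_0+\delta)]-o(k)\big).
\]
For large $k$ we have $k(x_0-\delta)\ge\log12M$, so Lemma~\ref{lem:mu} applies. Letting $\delta\to0$ and using Lemma~\ref{lem:info}(ii),
\[
\limsup_n-\frac1n\log\NS(\Mn,\cN^{\ox n})\le\frac{\lambda_0mr-\psi(\lambda_0)+1}m\le E(r)+\frac{1+\log\kappa_m}m .
\]
Finally let $m\to\infty$.
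\end{proof}

For $r>I_{\max}(\cN)$ we have $E(r)=\infty$ by Lemma~\ref{lem:info}(iii). Proposition~\ref{prop:ach} applied to $\cN^{\ox n}$ and Proposition~\ref{prop:conv} therefore give the exponent.

\begin{theorem}\label{thm:NSEE}
Equation~\eqref{eq:E} holds for every quantum channel $\cN$ and every $r>0$ with $r\ne I_{\max}(\cN)$.
\end{theorem}
\begin{remark}
The single excluded rate is exceptional already classically: for a noiseless bit at $r=\log2$ the distortion is zero, while $E(r)=0$.
\end{remark}

\section{Strong Converse Exponent for Non-Signaling Channel Simulation}\label{sec:SC}

In this section $W$ is a CQ channel and $r>0$. With $s=1-\alpha$, the right side of~\eqref{eq:cqSC} is
\[
E_{\rm sc}(r):=\sup_{s\in[0,1]}\big(\Gamma(s)-sr\big),\qquad\Gamma(s):=-\log\sup_{\sigma>0}\min_x\Tr W_x^{1-s}\sigma^s .
\]
We use that $1-\frac12\|\omega-\omega'\|_1=\min_{0\le T\le\one}\big(\Tr\omega(\one-T)+\Tr\omega'T\big)$ for states.

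\subsection{Converse for the Strong Converse Exponent}
\begin{proposition}
For all $n$, we have $1-\NS(\Mn,W^{\ox n})\le e^{-nE_{\rm sc}(r)}$.
\end{proposition}
\begin{proof}
Let $M=\Mn$ and $\wt W_{x^n}\le M\sigma_n$. By the inequality of~\cite{Aud} and operator monotonicity of $t^s$,
\[
1-\tfrac12\|W_{x^n}-\wt W_{x^n}\|_1\le\Tr W_{x^n}^{1-s}\wt W_{x^n}^s\le M^s\Tr W_{x^n}^{1-s}\sigma_n^s .
\]
Average over $x^n$ drawn i.i.d.\ from a distribution $P$. H\"older's inequality bounds the result by $M^s\|\sum_xP(x)W_x^{1-s}\|_{1/(1-s)}^n$. This norm equals $\sup_\sigma\sum_xP(x)\Tr W_x^{1-s}\sigma^s$, so by minimax its minimum over $P$ is $e^{-\Gamma(s)}$.
\end{proof}

\subsection{Achievability for the Strong Converse Exponent}
\begin{proposition}\label{prop:SCach}
We have $\limsup_n-\frac1n\log(1-\NS(\Mn,W^{\ox n}))\le E_{\rm sc}(r)$.
\end{proposition}
The simulated outputs must be normalized, which the next lemma allows for.
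\begin{lemma}\label{lem:overlap}
Let $\omega=\sum_ia_iQ_i$ be a state and $\tau=\sum_jb_jP_j\ge0$, with $v$ pairs $(i,j)$. There is $0\le X\le\tau$ with $\Tr X\le1$ such that every state $\omega'\ge X$ satisfies
\[
1-\tfrac12\|\omega-\omega'\|_1\ge\frac1{2v}\sum_{i,j}\min\{a_i,b_j\}\Tr Q_iP_j .
\]
\end{lemma}
\begin{proof}
Choose $(i,j)$ with the largest summand. Let $\Pi$ project onto the range of $P_jQ_i$, and put $X=\min\{a_i,b_j\}\Pi$. Then $X\le\tau$ and $\Tr X\le a_i\Tr Q_i\le1$. For $0\le T\le\one$,
\[
\Tr Q_iP_j=\|Q_i\Pi\|_2^2\le2\|Q_i(\one-T)\|_2^2+2\|T\Pi\|_2^2\le2\Tr Q_i(\one-T)+2\Tr\Pi T .
\]
Multiply by $\min\{a_i,b_j\}$ and use $\omega\ge a_iQ_i$ and $\omega'\ge X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:SCach}]
For a distribution $P$ and $\sigma>0$, let
\[
h(P,\sigma,s)=-sr-\sum_xP(x)\log\Tr W_x^{1-s}\sigma^s .
\]
This is concave in $s$ and convex in $\sigma$, so $\inf_\sigma\max_sh\le E_{\rm sc}(r)$ by minimax. Fix $\delta>0$. By continuity in $P$ and compactness, there is a finite set $\Sigma$ of full-rank states such that every $P$ has some $\sigma\in\Sigma$ with $\max_sh(P,\sigma,s)\le E_{\rm sc}(r)+\delta$.

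Put $M=\Mn$, $M'=(M-1)/|\Sigma|$ and $\bar\sigma=|\Sigma|^{-1}\sum_{\sigma\in\Sigma}\sigma^{\ox n}$. For $x^n$ of type $P$, take the corresponding $\sigma$ and apply Lemma~\ref{lem:overlap} to $W_{x^n}$ and $M'\sigma^{\ox n}$. Here $v$ is polynomial in $n$. The state $\wt W_{x^n}=X+(1-\Tr X)\bar\sigma$ is at most $M\bar\sigma$, so it is feasible.

Introduce the Nussbaum--Szko{\l}a distributions~\cite{NSz}
\[
\mathsf A_x(u,u')=\bra uW_x\ket u\,|\langle u|u'\rangle|^2,\qquad\mathsf B_x(u,u')=\bra{u'}\sigma\ket{u'}\,|\langle u|u'\rangle|^2,
\]
where $u$ and $u'$ run over eigenbases of $W_x$ and $\sigma$. The sum in Lemma~\ref{lem:overlap} equals $\sum\min\{\mathsf A_{x^n},M'\mathsf B_{x^n}\}$. As in~\cite{OCCB}, keep only one conditional type. Uniformly in $x^n$, this bounds the sum from below by
\[
\exp\Big(-n\min_{V\ll\mathsf A}\max\big\{D(V\|\mathsf A|P),\,D(V\|\mathsf B|P)-r\big\}-o(n)\Big),
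\]
where $D(\cdot\|\cdot|P)$ is the conditional relative entropy. Write the maximum as a maximum over convex combinations with weights $1-s$ and $s$. Minimax and the Gibbs variational formula then show that the minimum over $V$ is $\max_sh(P,\sigma,s)\le E_{\rm sc}(r)+\delta$.
\end{proof}

\begin{theorem}\label{thm:NSSC}
For every CQ channel and every $r>0$, equation~\eqref{eq:cqSC} holds with $\epsilon=\NS$.
\end{theorem}

\section{Exponents in the Entanglement-Assisted Scenario}\label{sec:EA}

For CQ channels, rejection sampling gives~\cite{OFB}
\begin{equation}\label{eq:cqround}
\EA(N,W)\le\NS(M,W)+(1-1/M)^N .
\end{equation}
It relies on the sender keeping a copy of the input. For quantum inputs we use the following substitute.

\begin{proposition}[Rounding]\label{prop:round}
Let $\wt\cN$ be a channel with $\wt J\le M\one\ox\sigma$, where $M\ge2$, and let $\chi=\sup_\rho\wt Q_2(\wt\omega_\rho\|\rho\ox\sigma)$. For every $N$ there is an EA code of size $N$ that realizes $w\wt\cN+(1-w)\mathcal M$ for some channel $\mathcal M$, with
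\[
w\ge\max\Big\{\frac N{N+M-1},\ 1-\frac\chi M-e^{-N/M}\Big\}.
\]
\end{proposition}
\begin{proof}
Let $V:A\to BE$ be a Stinespring isometry of $\wt\cN$. Put $\ket\Omega=\sum_i\ket{ii}$ and $\ket\sigma_{A'B}=\sigma_B^{1/2}\ket\Omega$. The operator $L=\bra\Omega_{A'B}\,\sigma_B^{-1/2}V$ from $AA'$ to $E$ satisfies
\[
(L\ox\one_B)\ket\psi\ket\sigma=V\ket\psi,\qquad L^\dagger L=(\sigma^{-1/2}\wt J\sigma^{-1/2})^T\le M\one,\qquad\bra\sigma L^\dagger L\ket\sigma=\one_A .
\]
The parties share $N$ copies of $\ket\sigma$. The sender treats them in turn and announces the first copy she accepts, or an arbitrary one if she accepts none. The receiver outputs his half of that copy.

A round is specified by $q\le1/M$, a contraction $U$ on $AA'$, and a number $g>0$ such that the operator
\[
G=\bra\sigma U\sqrt{\one-qL^\dagger L}\,\ket\sigma\quad\text{on $A$ satisfies}\quad\tfrac12(G+G^\dagger)\ge g\one .
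\]
Then $gG^{-1}$ is a contraction. The sender accepts with Kraus operator $\sqrt q\,L$, continues with Kraus operator $gG^{-1}U\sqrt{\one-qL^\dagger L}$, and gives up on the remaining outcome. Acceptance realizes exactly $q\wt\cN$. After $A'B$ is discarded, continuation is a completely positive map on $A$ that has $g\one_A$ among its Kraus operators. So if the later rounds realize $w\wt\cN$ plus a completely positive map, then with this round in front the weight becomes $q+g^2w$.

For the first bound, take $U=\one$ and $q=2x-Mx^2$ with $0<x\le1/M$. By concavity, $\sqrt{1-qt}\ge1-xt$ on $[0,M]$, so $g=1-x$ is admissible. The deficit $u=1-w$ becomes $u'=(1-x)^2u+(M-1)x^2$. The choice $x=u/(u+M-1)$ gives $1/u'=1/u+1/(M-1)$. Starting from $u=1$, we reach $w=N/(N+M-1)$ after $N$ rounds.

For the second bound, take $q=1/M$ and assume $\chi<M$, as otherwise there is nothing to prove. Let $\tau=\rho\ox\sigma$. For a purified input with reference marginal $\rho$, applying $\sqrt{\one-qL^\dagger L}$ changes the marginal on $RB$ from $\tau$ to $\tau-q\wt\omega_\rho$. Uhlmann's theorem gives
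\[
\max_{\|U\|\le1}\re\Tr\rho^TG=\sqrt{F(\tau,\tau-q\wt\omega_\rho)} .
\]
The state $\xi=(\tau-q\wt\omega_\rho)/(1-q)$ has $\wt Q_2(\xi\|\tau)\le1+q^2(\chi-1)/(1-q)^2$. By (F2) and $q\chi\le1$,
\[
F(\tau,\tau-q\wt\omega_\rho)\ge\frac{1-q}{\wt Q_2(\xi\|\tau)}\ge1-q-\frac{q^2(\chi-1)}{1-q}\ge1-q-q^2\chi=:g^2>0 .
\]
Since $\re\Tr\rho^TG$ is bilinear in $(U,\rho)$, minimax gives one $U$ that is admissible for this $g$. Using it in every round yields
\[
w=q\sum_{i<N}g^{2i}=\frac{1-g^{2N}}{1+q\chi}\ge1-q\chi-e^{-qN}.\qedhere
\]
\end{proof}

\subsection{Error Exponent for Entanglement-Assisted Channel Simulation}

\begin{lemma}\label{lem:EAbound}
For every channel $\cN$, all $M,N\ge1$ and $\beta\in(1,2]$,
\[
\EA(N,\cN)\le3\NS(M,\cN)+M^{1-\beta}e^{(\beta-1)\wt I_\beta(\cN)}+e^{-N/(2M)} .
\]
\end{lemma}
\begin{proof}
Let $\wt\cN$ be optimal in~\eqref{eq:NS}, with distortion $\epsilon$. Let $\sigma$ be the average of its dominating state and the optimal state for $\wt I_\beta(\cN)$ in (F3). Put $M'=2M$, so that $\wt J\le M'\one\ox\sigma$. Fix $\rho$, let $\tau=\rho\ox\sigma$, and set
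\[
x=\wt Q_2(\wt\omega_\rho\|\tau)/M',\qquad y=M'^{\,1-\beta}\,\wt Q_\beta(\omega_\rho\|\tau)\le M^{1-\beta}e^{(\beta-1)\wt I_\beta(\cN)} .
\]
The operator $Y=\tau^{-1/2}\wt\omega_\rho\tau^{-1/2}/M'$ satisfies $0\le Y\le\one$, so $x=\Tr\wt\omega_\rho Y\le\epsilon+\Tr\omega_\rho Y$. Let $\beta'=\beta/(\beta-1)\ge2$. Interpolating between $\|Y\|\le1$ and $\|\tau^{1/4}Y\tau^{1/4}\|_2^2=x/M'$ gives
\[
\big\|\tau^{\frac1{2\beta'}}Y\tau^{\frac1{2\beta'}}\big\|_{\beta'}\le(x/M')^{1/\beta'} .
\]
By the inequalities of H\"older and Young, $\Tr\omega_\rho Y\le y^{1/\beta}x^{1/\beta'}\le y/\beta+x/\beta'$. Hence $x\le2\epsilon+y$ for every $\rho$. Now apply the second bound of Proposition~\ref{prop:round} with $M'$; the resulting distortion is at most $\epsilon+1-w$.
\end{proof}

\begin{theorem}\label{thm:EAEE}
Let $r>0$ with $r\ne I_{\max}(\cN)$. If $r\le R_{\mathrm{crit}}$, or if $\cN$ is a CQ channel, then
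\[
\lim_{n\to\infty}-\frac1n\log\EA(\Mn,\cN^{\ox n})=E(r).
\]
In particular,~\eqref{eq:cqEE} holds with either kind of assistance.
\end{theorem}
\begin{proof}
The upper bound on the exponent follows from Theorem~\ref{thm:NSEE}. For the lower bound take $N=\Mn$ and $M=\lfloor N/n^2\rfloor$. For a CQ channel, combine~\eqref{eq:cqround} with Proposition~\ref{prop:ach} and Lemma~\ref{lem:info}(iv). In general, Lemma~\ref{lem:EAbound} and Proposition~\ref{prop:ach} give an exponent of at least
\[
\min\Big\{E(r),\ \sup_{1<\beta\le2}(\beta-1)\big(r-\wt I_\beta(\cN)\big)\Big\}.
\]
If $r\le R_{\mathrm{crit}}$, the convexity in (F3) shows that the supremum does not change when taken over all $\beta>1$. It is then at least $E(r)$, by Lemma~\ref{lem:info}(iii).
\end{proof}

\subsection{Strong Converse Exponent for Entanglement-Assisted Channel Simulation}

\begin{theorem}\label{thm:EASC}
For every quantum channel $\cN$ and every $M\ge1$,
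\[
\tfrac12\big(1-\NS(M,\cN)\big)\le1-\EA(M,\cN)\le1-\NS(M,\cN).
\]
Thus the EA and NS strong converse exponents, defined by either $\liminf$ or $\limsup$, agree at every rate. For CQ channels both are given by~\eqref{eq:cqSC}.
\end{theorem}
\begin{proof}
For $M=1$ the feasible channels in~\eqref{eq:NS} are constant, and $\EA=\NS$. Otherwise, Proposition~\ref{prop:round} with $N=M$ gives $\EA\le w\NS+1-w$ with $w\ge\frac12$. The last statement follows from Theorem~\ref{thm:NSSC}.
\end{proof}

\subsection{The Critical Rate Cannot Be Removed}

Let $\ket{\psi_1},\dots,\ket{\psi_6}$ be the eigenvectors of the three Pauli matrices. The channel $\cV$ has a classical input $t\in\{1,\dots,6\}^\ell$, a quantum input $\mathbb C^\ell$, and output $B=\mathbb C^\ell\ox\mathbb C^2$. It measures $t$, applies the isometry
\[
V_t\ket j=\ket j\ket{\psi_{t_j}},
\]
and discards $t$. In words, the sender holds a list of qubit states and a quantum index, and the receiver must obtain the index together with the selected state.

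On half of a maximally entangled state with reference $R_0=\mathbb C^\ell$, the output is $\ket{\Phi_t}=\ell^{-1/2}\sum_j\ket j\ox V_t\ket j$. We write $\Phi_t$ for its projector. Put $M_0=2\ell^2$. Then
\[
J=\ell\sum_t\proj t\ox\Phi_t\le M_0\one\ox\pi,
\]
and the maximally entangled input has mutual information $\log M_0$. So $C(\cV)=I_{\max}(\cV)=\log M_0$.

\begin{theorem}\label{thm:sep}
Let $\ell\ge4000^{24}$ and $r=C(\cV)+\delta$ with $0<\delta<\frac1{25}$. Then $\NS(M_0^n,\cV^{\ox n})=0$ for all $n$, whereas
\[
\delta\le\liminf_{n\to\infty}-\frac1n\log\EA(\Mn,\cV^{\ox n})\le\limsup_{n\to\infty}-\frac1n\log\EA(\Mn,\cV^{\ox n})\le55\,\delta .
\]
\end{theorem}
\begin{remark}
The purified distance is at least the distortion used here, so its EA exponent is also at most $55\delta$. The formula of~\cite{LY}, which~\cite{OYB} conjectures to hold without a critical rate, gives $+\infty$. The theorem also shows that~\eqref{eq:cqround} fails for quantum channels. We have not optimized the constants.
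\end{remark}

Call a random operator $Z$ \emph{$b$-small} if there is a state $\zeta$ with
\[
\Ex|\Tr YZ|^2\le b^2\Tr Y\zeta Y^\dagger\qquad\text{for all operators }Y .
\]
This is an inequality between positive forms in $Y$, so the constants multiply under tensor products of independent operators. A fixed pure state is $1$-small. If $Z$ on a system $S$ is $b$-small, $T$ is a contraction on $SG$, and $D=\Tr_S[TZ]$, then
\begin{equation}\label{eq:small}
\Ex\,D^\dagger D\le b^2\one_G .
\end{equation}
Indeed, take a unit vector $\ket x$ and a basis $\{\ket y\}$ of $G$, and put $Y_y=\bra yT\ket x$. Then $\|D\ket x\|^2=\sum_y|\Tr Y_yZ|^2$ and $\sum_yY_y^\dagger Y_y\le\one$.

Let $R\cong B$, and let $\Phi$ be the maximally entangled state on $RB$. The next lemma, proved in Appendix~\ref{app:signed}, produces $\Phi$ from $\Phi_t$ by a non-positive map on the reference, up to small fluctuations.

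\begin{lemma}\label{lem:signed}
Let $t$ be uniform. There are linear maps $\cK_t$ from operators on $R_0$ to operators on $R$ such that
\[
\|\cK_t\|_\diamond\le3,\qquad\Ex\,\cK_t(\pi)=\pi,\qquad K_t:=\cK_t(\Phi_t)=\Phi+\sum_{a=1}^4Z^a_t,
\]
where $Z^a_t$ is $b_a$-small, its adjoint is $b_a'$-small, and $\sum_a\sqrt{b_ab_a'}\le5\ell^{-1/4}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The NS claim follows from~\eqref{eq:NS}. The first bound of Proposition~\ref{prop:round} gives $\EA(N,\cV^{\ox n})\le M_0^n/N$, which is the lower bound on the exponent. For the upper bound, take an EA code for $\cV^{\ox n}$ with size $N$ and distortion $\epsilon$, and put $\nu=N/M_0^n$. We shall prove that for every $1\le k\le n$,
\begin{equation}\label{eq:key}
\tfrac12\le\sqrt\nu\,e^{-k/50}+2\cdot3^k\sqrt\epsilon .
\end{equation}
If $\nu\le e^{n\delta}$, the choice $k=\lceil25\delta n\rceil+70$ is allowed for large $n$ and makes the first term smaller than $\frac14$. Then $\epsilon\ge9^{-k}/64$, and $25\log9<55$ completes the proof.

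\emph{Step 1: reduction to $k$ copies.} Feed the code a string $\mathbf t$ of $n$ classical inputs, together with halves of maximally entangled states. We write $\Phi_{\mathbf t}$, $\cK_{\mathbf t}$ and $K_{\mathbf t}$ for the tensor products along a string. Let $B'$ be the receiver's share, with state $\sigma$. Let $\xi_{m,\mathbf t}$ be the unnormalized state of $R_0^nB'$ for message $m$, and let $W_m:B'\to B^nG$ be a Stinespring isometry of the decoder. For every $\mathbf t$,
\begin{equation}\label{eq:code}
\sum_m\xi_{m,\mathbf t}=\pi\ox\sigma,\qquad\sum_m\Tr\big[\Phi_{\mathbf t}W_m\xi_{m,\mathbf t}W_m^\dagger\big]\ge1-\epsilon .
\end{equation}
Fix the last $n-k$ classical inputs to a string $\mathbf t'$. Replace $B'$ by $R_0^{n-k}B'$, replace $\sigma$ by $\pi\ox\sigma$, and replace $W_m$ by the contraction $\bra{\Phi_{\mathbf t'}}W_m$, which maps into $B^kG$. Then~\eqref{eq:code} still holds, now for strings $\mathbf t$ of length $k$. For one copy,
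\begin{equation}\label{eq:avg}
\Tr_{R_0}[\Phi_t\pi_{R_0}]=\ell^{-2}V_tV_t^\dagger,\qquad\Ex\,V_tV_t^\dagger=\tfrac12\one .
\end{equation}
So the operators $\sigma_m:=W_m\sigma W_m^\dagger$ have trace $M_0^{-(n-k)}$ on average over $\mathbf t'$. We choose $\mathbf t'$ such that $\sum_m\Tr\sigma_m\le\nu M_0^k$. From now on $\mathbf t$ is uniform of length $k$.

\emph{Step 2: the receiver's side information.} Define the operators $\gamma_{m,\mathbf t}=\bra{\Phi_{\mathbf t}}W_m\xi_{m,\mathbf t}W_m^\dagger\ket{\Phi_{\mathbf t}}\ge0$ on $G$. Then $\sum_m\Tr\gamma_{m,\mathbf t}\le1$. Let $I\subseteq\{1,\dots,k\}$. Use $\xi_{m,\mathbf t}\le\pi\ox\sigma$ and~\eqref{eq:avg}, averaging outside $I$ and bounding $V_tV_t^\dagger\le\one$ inside $I$. This gives
\begin{equation}\label{eq:gamma}
\Ex\big[\gamma_{m,\mathbf t}\,\big|\,\mathbf t_I\big]\le2^{|I|}M_0^{-k}\Tr_{B^k}\sigma_m .
\end{equation}
The operator $\Lambda=W_m^\dagger\Phi_{\mathbf t}W_m$ satisfies $0\le\Lambda\le\one$ and $\Lambda\xi_{m,\mathbf t}\Lambda=W_m^\dagger(\Phi_{\mathbf t}\ox\gamma_{m,\mathbf t})W_m$. For $\xi\ge0$, Cauchy--Schwarz gives $\|\xi-\Lambda\xi\Lambda\|_1\le2(\Tr\xi)^{1/2}(\Tr(\one-\Lambda)\xi)^{1/2}$. Summing over $m$ and using~\eqref{eq:code},
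\[
\Big\|\pi\ox\sigma-\sum_mW_m^\dagger(\Phi_{\mathbf t}\ox\gamma_{m,\mathbf t})W_m\Big\|_1\le2\sqrt\epsilon .
\]
Apply $\cK_{\mathbf t}$ to $R_0^k$ and average over $\mathbf t$ to obtain
\begin{equation}\label{eq:signed}
\Big\|\pi_{R^k}\ox\sigma-\sum_m\Ex\,W_m^\dagger(K_{\mathbf t}\ox\gamma_{m,\mathbf t})W_m\Big\|_1\le2\cdot3^k\sqrt\epsilon .
\end{equation}

\emph{Step 3: a test.} On $R^kB'$ define
\[
H=\sum_mW_m^\dagger\Big(\Phi+\frac\one{8\ell^2}\Big)^{\ox k}W_m,\qquad h=\nu\Big(\frac34\Big)^k,\qquad T=\Big(\one+\frac H{2h}\Big)^{-1}.
\]
Since $\Tr_R[(\Phi+\frac\one{8\ell^2})\pi_R]=\frac3{4M_0}\one_B$, we have $\Tr H(\pi\ox\sigma)\le h$. Hence $\Tr T(\pi\ox\sigma)\ge\frac12$. Also $0\le T\le\one$ and $THT\le h\one$. Put $T_m=W_mTW_m^\dagger$, and let $\Phi_{I^c}$ be the product of $\Phi$ over the copies outside $I$. Expanding $K_{\mathbf t}$ in~\eqref{eq:signed} gives
\begin{equation}\label{eq:cI}
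\frac12\le2\cdot3^k\sqrt\epsilon+\sum_I|c_I|,\qquad
c_I:=\sum_m\Ex\Tr\Big[T_m\Big(\Phi_{I^c}\ox\bigotimes_{i\in I}(K_{\mathbf t_i}-\Phi)\ox\gamma_{m,\mathbf t}\Big)\Big].
\end{equation}

\emph{Step 4: two bounds on $c_I$.} We have $W_m^\dagger\Phi_{I^c}W_m\le(8\ell^2)^{|I|}H$, so $\|T_m\Phi_{I^c}\|^2\le(8\ell^2)^{|I|}h$. Together with $\|K_t-\Phi\|_1\le4$, this gives
\begin{equation}\label{eq:low}
|c_I|\le\sqrt h\,(12\ell)^{|I|}.
\end{equation}
For the second bound, expand each $K_{\mathbf t_i}-\Phi$ by Lemma~\ref{lem:signed}. Consider one term $Z=\Phi_{I^c}\ox\bigotimes_{i\in I}Z^{a_i}_{\mathbf t_i}$. The operator $D_m=\Tr_{R^kB^k}[T_mZ]$ depends on $\mathbf t$ only through $\mathbf t_I$. By Cauchy--Schwarz, \eqref{eq:gamma} and~\eqref{eq:small},
\[
\Big|\sum_m\Ex\Tr D_m\gamma_{m,\mathbf t}\Big|^2\le\sum_m\Ex\Tr\big[D_m^\dagger D_m\gamma_{m,\mathbf t}\big]\le2^{|I|}\nu\prod_{i\in I}b_{a_i}^2 .
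\]
Replacing $Z$ by $Z^\dagger$ conjugates the sum on the left, so the same bound holds with $b'_{a_i}$. Take the geometric mean of these two bounds and sum over $(a_i)_{i\in I}$. Since $5\sqrt2<8$,
\begin{equation}\label{eq:high}
|c_I|\le\sqrt\nu\,(8\ell^{-1/4})^{|I|}.
\end{equation}
The geometric mean of~\eqref{eq:low} and~\eqref{eq:high} with weights $\frac16$ and $\frac56$ is at most $\sqrt\nu\,(\frac34)^{k/12}(12\ell^{-1/24})^{|I|}$. Therefore
\[
\sum_I|c_I|\le\sqrt\nu\,\Big[\big(\tfrac34\big)^{1/12}\big(1+12\ell^{-1/24}\big)\Big]^k\le\sqrt\nu\,e^{-k/50},
\]
because $\frac1{12}\log\frac43>0.023$ and $12\ell^{-1/24}\le0.003$. With~\eqref{eq:cI}, this proves~\eqref{eq:key}.
\end{proof}

\section{Conclusion}\label{sec:concl}

The classical picture of~\cite{OCCB} holds in full for CQ channels. For general quantum channels, the NS error exponent still has no critical rate, and the strong converse exponent is still the same for both kinds of assistance. The EA error exponent agrees with the NS one up to a critical rate, but it can be strictly smaller above it.

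Three questions are not settled here. We do not know the EA error exponent of a general channel above the critical rate; even for $\cV$, we determine it only up to a constant factor. Formula~\eqref{eq:E} is regularized, with the explicit convergence rate of Lemma~\ref{lem:info}(ii), and we do not know a single-letter expression in general. Finally, we have a formula for the strong converse exponent only for CQ channels.

\appendix
\section{Proof of Lemma~\ref{lem:info}}\label{app:info}

(i) Put $\omega=\omega_\rho$ and $Z=\rho^{-\theta/2}\omega^{1-\theta/2}$, so that the objective is $\|\sigma^{-\theta/2}Z\|_p^p$. First minimize over states $\sigma$ with the same support as $\omega_B$. On that space $\Tr_RZZ^\dagger$ is invertible, so the objective diverges at the boundary, locally uniformly in $\alpha$. Hence a minimizer $\sigma_*$ exists, and the minimum is continuous in $\alpha$.

Let $Y=\sigma_*^{-\theta/2}Z$ and $\xi=(YY^\dagger)^{p/2}/\|Y\|_p^p$. By polar decomposition, $a=\sigma_*^{-\theta/2}$ minimizes $\|aZ\|_p\|a^{-1}\|_{2/\theta}$ over invertible $a$ on $\supp\omega_B$. For Hermitian $h$, the logarithmic derivative along $e^{th}a$ at $t=0$ is $\Tr h\xi_B-\Tr h\sigma_*$. Therefore
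\begin{equation}\label{eq:fix}
\xi_B=\sigma_* .
\end{equation}

We claim that any $\sigma_*$ satisfying~\eqref{eq:fix} is a minimizer among all states $\sigma$. We may assume $\supp\omega_B\subseteq\supp\sigma$. Write $Y=\|Y\|_p\,\xi^{1/p}U$ with $U$ unitary. Then
\[
\|Y\|_p=\Tr\xi^\theta YU^\dagger\le\big\|\xi^\theta\sigma_*^{-\theta/2}\sigma^{\theta/2}\big\|_{1/\theta}\,\big\|\sigma^{-\theta/2}Z\big\|_p .
\]
The function $f(z)=\xi^z\sigma_*^{-z/2}\sigma^{z/2}$ has $\|f(it)\|\le1$. By Cauchy--Schwarz and~\eqref{eq:fix},
\[
\|f(1+it)\|_1^2\le\big\|\xi^{1/2}\sigma_*^{-(1+it)/2}\sigma^{1/2}\big\|_2^2=\Tr\big[\sigma\,\sigma_*^{-(1-it)/2}\xi_B\,\sigma_*^{-(1+it)/2}\big]\le1 .
\]
So $\|f(\theta)\|_{1/\theta}\le1$ by (F1), which proves the claim. Condition~\eqref{eq:fix} is preserved by tensor products, and multiplicativity follows.

(ii) The function $\rho\mapsto\wh Q_\alpha(\cN,\rho)$ is concave. Indeed, if $\rho=\sum_iP_i\rho_i$, then a channel on the reference maps the purification of $\rho$ to the flagged mixture of the purifications of the $\rho_i$. So (F2) gives concavity for each fixed $\sigma$, and hence for the infimum. By concavity and nonnegativity, $\rho\le c\rho'$ implies $\wh Q_\alpha(\cN,\rho)\le c\,\wh Q_\alpha(\cN,\rho')$.

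Concavity also lets us restrict the supremum for $\cN^{\ox mk}$ to permutation-invariant inputs. By (F4), such an input is at most $\kappa_{mk}\eta_{mk}\le\kappa_{mk}\kappa_m^k\eta_m^{\ox k}$. With (i),
\[
(\alpha-1)\wh I_\alpha(\cN^{\ox mk})\le\log\kappa_{mk}+k\log\kappa_m+k\log\wh Q_\alpha(\cN^{\ox m},\eta_m).
\]
By (i), $\wh I_\alpha$ is superadditive, so $\frac1n\wh I_\alpha(\cN^{\ox n})\to\wh I^\infty_\alpha(\cN)$. Divide by $k$ and let $k\to\infty$.

(iii) The lower bound is (F2). For the upper bound, H\"older's inequality gives
\[
\wh Q_\alpha(\omega\|\tau)\le\|\tau^{-\theta/2}\omega^{1/2}\|_{2p}^p\,\|\omega^{1/(2p)}\|_{2p}^p=\wt Q_p(\omega\|\tau)^{1/2}.
\]
Thus $\wh D_\alpha\le\wt D_{2\alpha-1}$, and we conclude by the additivity in (F3).

(iv) Let $\rho$ be an input for $W^{\ox n}$, and let $x$ range over input strings. Consider the channel that measures $x$ and prepares $\rho^{1/2}\proj x\rho^{1/2}/\rho_{xx}$. It maps $\sum_x\rho_{xx}\proj x\ox W_x$ to $\omega_\rho$, and it maps $\sum_x\rho_{xx}\proj x\ox\sigma^{\ox n}$ to $\rho\ox\sigma^{\ox n}$. By (F2), $\wh I_\alpha(W^{\ox n})\le n\inf_\sigma\max_x\wh D_\alpha(W_x\|\sigma)$. For the reverse inequality, take $n=1$ and diagonal inputs $P$. The objective $\sum_xP(x)\wh Q_\alpha(W_x\|\sigma)$ is linear in $P$ and convex in $\sigma>0$, so minimax applies.\qed

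\section{Proof of Lemma~\ref{lem:signed}}\label{app:signed}

A bar denotes complex conjugation, and $\ket{\psi^\perp}$ is a unit vector orthogonal to $\ket\psi$. Define
\[
\cK_t(X)=2\,\overline V_tX\overline V_t^{\,\dagger}-\sum_j\bra jX\ket j\,\proj j\ox\proj{\bar\psi^\perp_{t_j}} .
\]
This is twice a channel minus a channel, and each of the two channels maps $\pi$ to $\pi$ on average. This gives the first two claims.

Order $RB$ as the two indices followed by the two qubits. Put $\ket\beta=(\ket{00}+\ket{11})/\sqrt2$ and
\[
e_j=\ket{jj}\ket\beta,\qquad f_j=\sqrt2\,\ket{jj}\ket{\bar\psi_{t_j}}\ket{\psi_{t_j}}-e_j,\qquad g_j=\ket{jj}\ket{\bar\psi^\perp_{t_j}}\ket{\psi_{t_j}} .
\]
These are unit vectors, and they are independent for different $j$. The six states form a 2-design, so $\Ex\proj{\bar\psi}\ox\proj\psi=\frac16(\one+2\proj\beta)$. It follows that
\[
\Ex f_j=0,\qquad\Ex f_jf_j^\dagger=\Ex g_jg_j^\dagger=\proj{jj}\ox\tfrac13(\one-\proj\beta).
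\]
Let $e=\ell^{-1/2}\sum_je_j$ and $f=\ell^{-1/2}\sum_jf_j$. Then $\Phi=ee^\dagger$, and $\zeta:=\Ex ff^\dagger=\frac1\ell\sum_j\Ex f_jf_j^\dagger$ is a state with $\zeta\le\one/(3\ell)$. Moreover
\[
K_t=(e+f)(e+f)^\dagger-\frac1\ell\sum_jg_jg_j^\dagger=\Phi+Z^1+Z^2+Z^3+Z^4,
\]
where
\[
Z^1=fe^\dagger,\qquad Z^2=ef^\dagger,\qquad Z^3=\frac1\ell\sum_{j\ne j'}f_jf_{j'}^\dagger,\qquad Z^4=\frac1\ell\sum_j\big(f_jf_j^\dagger-g_jg_j^\dagger\big).
\]
The terms of $Z^3$ that belong to different unordered pairs are uncorrelated. The terms of $Z^4$ are independent with mean zero. Hence, for every $Y$,
\begin{align*}
\Ex|\Tr YZ^1|^2&\le\Ex\|Yf\|^2=\Tr Y\zeta Y^\dagger,\\
\Ex|\Tr YZ^2|^2&=(Ye)^\dagger\zeta\,(Ye)\le\ell^{-1}\Tr Y\Phi Y^\dagger,\\
\Ex|\Tr YZ^3|^2&\le\frac2{\ell^2}\sum_{j\ne j'}\Ex|f_{j'}^\dagger Yf_j|^2\le2\Tr\zeta Y\zeta Y^\dagger\le\ell^{-1}\Tr Y\zeta Y^\dagger,\\
\Ex|\Tr YZ^4|^2&\le\frac2{\ell^2}\sum_j\Ex\big(\|Yf_j\|^2+\|Yg_j\|^2\big)=4\ell^{-1}\Tr Y\zeta Y^\dagger .
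\end{align*}
Since $(Z^1)^\dagger=Z^2$ and $Z^3,Z^4$ are Hermitian, we get $\sum_a\sqrt{b_ab_a'}\le2\ell^{-1/4}+3\ell^{-1/2}\le5\ell^{-1/4}$.\qed

\end{document}
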